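\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,top=2cm,right=2.3cm,bottom=2cm,nohead,foot=1cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Rate assumptions}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tr}{{\textup{Tr}}}
\newcommand{\ii}{{\textup{i}}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}

\title{A short proof of diffusion by quantum reflections in a Dirac comb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short, self-contained proof of Clark's central limit theorem for the
position of a fast quantum particle that moves in a Dirac comb and receives
random momentum kicks. The argument follows the dynamics from one kick to the
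next in the plane-wave basis. A $2\times2$ matrix describes the flight between
two kicks, and a single corrector yields the Gaussian limit. The adiabatic
hypothesis of the original theorem is not needed. In particular, the limit
conjectured by Clark for noise of fixed strength holds, with an explicit
diffusion constant.
\end{abstract}

\section{Introduction}\label{SecIntro}

This article concerns a quantum particle on the line whose fast motion is made
diffusive by the joint action of a singular periodic potential and a noise. Let
$X$ and $P=-\ii\frac{d}{dx}$ be the position and momentum operators, and let
$$H=P^{2}+\alpha\sum_{n\in\Z}\delta(X-2\pi n),\qquad \alpha>0 .$$
For $0<\lambda<1$ and $\varrho\geq0$, the density matrix of the particle obeys
the Lindblad equation
\begin{align}\label{Model}
\frac{d}{dt}\rho_{\lambda,t}=-\frac{\ii}{\lambda^{\varrho}}[H,\rho_{\lambda,t}]
+\int_{\R}dv\,j(v)\big(e^{\ii vX}\rho_{\lambda,t}e^{-\ii vX}-\rho_{\lambda,t}\big).
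\end{align}
Here $j(v)$ is the rate density of kicks of size $v$, and
$\cR:=\int_{\R}dv\,j(v)$ is the total rate. The initial state is
\begin{align}\label{Initial}
\rho_{\lambda,0}=|h\rangle\langle h|,\qquad h=e^{\ii\bp X}h_{0},\qquad
\bp=\frac{\bp_{0}}{\lambda},
\end{align}
for a fixed number $\bp_{0}>0$ and a fixed unit vector $h_{0}\in L^{2}(\R)$.

Clark~\cite[Thm.~3.2]{Ballistic} proved that, for $1<\gamma<2$ and
$\varrho>\gamma$, the law of $\lambda^{\frac{\gamma+2\varrho+3}{2}}X$ at time
$T\lambda^{-\gamma}$ tends to a centered Gaussian of variance
$16T\bp_{0}^{3}/(\alpha\cR)$ as $\lambda\searrow0$. The condition
$\varrho>\gamma$ makes the Hamiltonian much faster than the noise, and he
conjectured that a Gaussian limit persists at $\varrho=0$. His proof changes to
the basis of Bloch waves, takes an adiabatic limit there, and compares the
result with a classical jump process. These steps use estimates on the
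derivatives of the dispersion relation and of the overlaps between Bloch waves.
The proof ends with a martingale central limit theorem, which rests on the
analysis of the times between reflections in his earlier
article~\cite{Dispersion}. The proof below needs none of these estimates, and it
covers every $\varrho\geq0$.

The mechanism is the one identified in~\cite{Ballistic,Dispersion}. A fast plane
wave of momentum $p$ couples appreciably to only one other wave, whose momentum
is close to $-p$. The chance that it is reflected before the next kick is a
Lorentzian function of the distance from $p$ to $\frac12\Z$, with average of
order $\bp^{-1}$. The particle therefore reverses its direction many times in
the course of its roughly $\bp^{\gamma}$ kicks.

The obstacle to making this picture rigorous is that the coherences between
plane waves are as large as the reflection probability itself. The following
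observation removes it. After averaging over one flight and one kick, the
off-diagonal part of any bounded periodic observable has size $\bp^{-1}$ at high
momenta, up to logarithms. During the next flight and kick, it feeds into the
diagonal only through a second such factor. The diagonal thus obeys a classical
recursion with an error $O(\bp^{-2}\log^{4}\bp)$ per kick. Since $\gamma<2$,
these errors can simply be added.

The individual tools are familiar. The representation by random kicks and the
Lorentzian picture appear in~\cite{Dispersion}. Studying the characteristic
function of the position through a fiber decomposition is common to
\cite{Ballistic,CDM,KS}. The reduction to two levels is a Schur complement in
the manner of Feshbach~\cite{Feshbach}, and the corrector is an instance of the
perturbed test function method~\cite{PSV}. No estimate from these works is
assumed.

Section~\ref{SecPre} sets up the dynamics and the notation.
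Section~\ref{SecMain} states the theorem and deduces it from three lemmas.
Section~\ref{SecFlight} analyzes a single flight. The two quantum lemmas are
then proved in Sect.~\ref{SecMarkov}, and the classical one in
Sect.~\ref{SecClassical}.

\section{Preliminary discussion}\label{SecPre}

\subsection{The Dirac comb in the momentum representation}

The operator $H$ is associated with the closed quadratic form
$\cE(\psi)=\|P\psi\|^{2}+\alpha\sum_{n}|\psi(2\pi n)|^{2}$ on the Sobolev space
$H^{1}(\R)$. This is the usual realization of the comb~\cite{Solve}. From now on
wave functions are written in the momentum representation, where
$S_{v}:=e^{\ii vX}$ is the shift by $v$ and
$$L^{2}(\R)=\int_{[0,1)}^{\oplus}d\phi\;\ell^{2}(\phi+\Z).$$
By Parseval's identity, $H$ acts on the fiber $\ell^{2}(\phi+\Z)$ as the
operator with form
$$\cE(\psi)=\sum_{q\in\phi+\Z}q^{2}|\psi(q)|^{2}
+a\Big|\sum_{q\in\phi+\Z}\psi(q)\Big|^{2},\qquad a:=\frac{\alpha}{2\pi}.$$
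I use the same symbol for an operator and for its fibers. The basis vector of
$\ell^{2}(p+\Z)$ at the point $p$ is denoted by $e_{p}$, so that
$S_{v}e_{p}=e_{p+v}$. On each fiber $H$ has compact resolvent, and $H\psi=E\psi$
holds if and only if $\psi$ is in the form domain and
\begin{align}\label{Eigen}
(E-q^{2})\psi(q)=a\sum_{q'}\psi(q')\qquad\text{for all }q .
\end{align}

Put $H_{k}:=S_{k}^{*}HS_{k}=H+2kP+k^{2}$. Since $\|P\psi\|^{2}\leq\cE(\psi)$,
this operator has the same domain as $H$. For $y\in\R$ and $s\geq0$, Duhamel's
formula gives
\begin{align}\label{Duhamel}
\big\|e^{-\ii sH_{k}}\psi-e^{-\ii s(2ky+k^{2})}e^{-\ii sH}\psi\big\|
\leq2|k|\int_{0}^{s}dr\,\big\|(P-y)e^{-\ii rH}\psi\big\| .
\end{align}
The bound extends from the operator domain to the form domain by density,
because $e^{-\ii rH}$ preserves $\cE$. It holds on $L^{2}(\R)$ and on each
fiber.

\subsection{The dynamics, one kick at a time}\label{SecKicks}

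Rescale time so that $H$ has coefficient one in~(\ref{Model}). Kicks then occur
at rate $\eta$ and the final time $T\lambda^{-\gamma}$ becomes $t_{*}$, where
$$\eta:=\lambda^{\varrho}\cR,\qquad t_{*}:=T\lambda^{-\gamma-\varrho},\qquad
N:=\lfloor\eta t_{*}\rfloor=\lfloor\cR T\lambda^{-\gamma}\rfloor .$$
Iterating the integral form of~(\ref{Model}) shows that the state at rescaled
time $t$ is $\E\big[|h_{t}\rangle\langle h_{t}|\big]$ for the following random
vector $h_{t}$. It starts from $h$ and evolves under $H$, except that at the
times $t_{1}<t_{2}<\cdots$ of a rate-$\eta$ Poisson process it is multiplied by
$S_{v_{1}},S_{v_{2}},\dots$. The $v_{n}$ have density $j/\cR$ and are
independent of each other and of the times. Under an expectation, $s$ will
always be exponential with rate $\eta$, and $v$ will have density $j/\cR$.

Fix $\xi\in\R$, the argument of the characteristic function, and set
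$$k:=\lambda^{\frac{\gamma+2\varrho+3}{2}}\xi,\qquad
\kappa:=\frac{2k}{\eta}=\frac{2\xi}{\cR}\lambda^{\frac{\gamma+3}{2}} .$$
A \emph{periodic contraction} $B$ is a measurable family of contractions, one on
each fiber. Its \emph{diagonal} is the function
$b(p)=\langle e_{p},Be_{p}\rangle$. Averaged over a flight or over a kick, the
Heisenberg evolution sends the observable $S_{k}B$ to $S_{k}G(B)$ or to
$S_{k}K(B)$, respectively, where
$$G(B):=\E\big[e^{\ii sH_{k}}Be^{-\ii sH}\big],\qquad
K(B):=\E\big[S_{v}^{*}BS_{v}\big].$$
These formulas define periodic contractions, on every fiber. Let
$$B_{0}:=I,\qquad B_{n+1}:=K\big(G(B_{n})\big),\qquad
b_{n}(p):=\langle e_{p},B_{n}e_{p}\rangle .$$
Then $|b_{n}|\leq1$, and by independence
\begin{align}\label{AtKick}
\E\big[\langle h_{t_{N+1}},S_{k}h_{t_{N+1}}\rangle\big]
=\langle h,S_{k}G(B_{N})h\rangle .
\end{align}

\subsection{A classical chain}

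Write $p=\frac m2+\theta(p)$ with $m\in\Z$ and
$\theta(p)\in[-\frac14,\frac14)$. The \emph{reflection} of $p$ is
$\tilde p:=p-m=-p+2\theta(p)$, which lies in the same fiber as $p$. Define
\begin{align}\label{Lorentz}
w(p):=\frac{2a^{2}}{\Gamma^{2}+16p^{2}\theta(p)^{2}}\leq\frac12,\qquad
\Gamma:=\sqrt{\eta^{2}+4a^{2}},\qquad c:=\frac{\pi a^{2}}{\Gamma}.
\end{align}
The constants $\Gamma$ and $c$ stay bounded away from zero and infinity. The
classical chain jumps from $p$ to $z=p+v$ and is then reflected with probability
$w(z)$. Its transition operator is
$$Qf(p):=\E\big[(1-w(z))f(z)+w(z)f(\tilde z)\big],\qquad z=p+v .$$
For scalar functions I also write $Kf(p):=\E[f(p+v)]$.

\subsection{Notation and orders of magnitude}

Inner products are linear in the second argument, and $O(\cdot)$ applied to a
vector refers to its norm. The parameter $\lambda$ is always taken sufficiently
small. A momentum $p$ is \emph{high} if $|p|/\bp$ stays in a fixed compact
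subset of $(0,\infty)$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may
depend on that subset and on $j,\alpha,\bp_{0},h_{0},\gamma,\varrho,T,\xi$, but
on nothing else. Set
$$\Lambda(p):=1+\bp|\theta(p)|,\qquad\delta(p):=\frac{\log\bp}{\Lambda(p)},\qquad
\beta:=\frac{\log^{2}\bp}{\bp}.$$
Note that $\delta(p)\gtrsim\bp^{-1}\log\bp$, and that
$w(p)\lesssim\Lambda(p)^{-2}$ for high $p$. The hypothesis $1<\gamma<2$ enters
through
\begin{align}\label{Scales}
\bp\ll N\ll\bp^{2},\qquad N\beta^{2}\to0,\qquad
|k|\lesssim|\kappa|\lesssim\bp^{-\frac32}N^{-\frac12}\ll\bp^{-2}.
\end{align}

\section{Statement and proof of the main result}\label{SecMain}

\begin{assumptions}\label{Rates}
The function $j\geq0$ is even, $0<\cR<\infty$, and
\begin{enumerate}
\item $\sigma:=\int_{\R}dv\,j(v)v^{2}<\infty$,
\item $\sup_{\theta\in\R}\sum_{n\in\Z}j\big(\theta+\frac n2\big)<\infty$.
\end{enumerate}
\end{assumptions}

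These follow from the assumptions of~\cite{Ballistic}, which also include an
exponential moment for $j$, a lower bound on $j$ near zero, and moment
conditions on $h_{0}$. The case $\varrho>\gamma$ of the next theorem therefore
contains~\cite[Thm.~3.2]{Ballistic}.

\begin{theorem}\label{ThmMain}
Let $1<\gamma<2$, $\varrho\geq0$ and $T>0$, and let $\rho_{\lambda,t}$ solve
(\ref{Model})--(\ref{Initial}) under Assumptions~\ref{Rates}. As
$\lambda\searrow0$, the law of $\lambda^{\frac{\gamma+2\varrho+3}{2}}X$ in the
state $\rho_{\lambda,T\lambda^{-\gamma}}$ converges weakly to the centered
Gaussian with variance $T\vartheta$, where
$$\vartheta=\frac{16\bp_{0}^{3}}{\alpha\cR}\quad\text{if }\varrho>0,\qquad\qquad
\vartheta=\frac{16\bp_{0}^{3}}{\alpha\cR}
\sqrt{1+\frac{\pi^{2}\cR^{2}}{\alpha^{2}}}\quad\text{if }\varrho=0 .$$
\end{theorem}

The first two lemmas reduce the theorem to the classical chain.

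\begin{lemma}\label{LemReduce}
If $h_{0}$ is smooth and compactly supported in the momentum representation,
then
$$\Tr\big[\rho_{\lambda,T\lambda^{-\gamma}}e^{\ii kX}\big]
=\int_{\R}dp\,|h(p)|^{2}b_{N}(p)+o(1).$$
\end{lemma}

\begin{lemma}\label{LemMarkov}
Uniformly in $n\geq0$ and high $p$,
$$b_{n+1}(p)=e^{\ii\kappa p}\,Qb_{n}(p)+O(\beta^{2}).$$
\end{lemma}

The third lemma supplies an approximate eigenfunction for this recursion, and a
function that controls the drift of $|p|$. Define
$$V(p):=(|p|-\bp)^{2},\qquad L:=\bp^{\frac12}N^{\frac14},\qquad
W:=\{p:V(p)\leq L^{2}\},$$
so that $\sqrt N\ll L\ll\bp$. Since $N\kappa^{2}\bp^{3}\to4T\xi^{2}\bp_{0}^{3}/\cR$
and $c=\frac{\alpha}{4}(1+\pi^{2}\eta^{2}/\alpha^{2})^{-\frac12}$,
\begin{align}\label{DefD}
D:=\lim_{\lambda\searrow0}\frac{N\kappa^{2}\bp^{3}}{2c}=\frac{T\vartheta\xi^{2}}{2}.
\end{align}

\begin{lemma}\label{LemClassical}
There are a constant $C$ and functions $f=f_{\lambda}$ on $\R$ with
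$\|f-1\|_{\infty}\to0$ such that, uniformly in $p\in W$,
\begin{enumerate}
\item $e^{\ii\kappa p}\,Qf(p)=\big(1-\frac DN\big)f(p)+o(N^{-1})$,
\item $QV(p)\leq V(p)+C$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{ThmMain}]
By L\'evy's continuity theorem, it suffices to show for each $\xi$ that
$\Tr[\rho_{\lambda,T\lambda^{-\gamma}}e^{\ii kX}]\to e^{-D}$. Replacing $h_{0}$
by another unit vector $h_{0}'$ changes this trace by at most
$2\|h_{0}-h_{0}'\|$. Hence I may assume that $h_{0}$ is as in
Lem.~\ref{LemReduce}.

Let $d_{n}:=b_{n}-(1-\frac DN)^{n}f$. Then $|d_{n}|\leq3$ on $\R$. By
Lem.~\ref{LemMarkov}, Part (1) of Lem.~\ref{LemClassical} and $N\beta^{2}\to0$,
$$|d_{n+1}|\leq Q|d_{n}|+\epsilon\quad\text{on }W,$$
where $\epsilon=o(N^{-1})$ does not depend on $n$. I claim that
\begin{align}\label{Barrier}
|d_{n}|\leq\|f-1\|_{\infty}+n\Big(\epsilon+\frac{3C}{L^{2}}\Big)+\frac{3V}{L^{2}}
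\quad\text{on }\R .
\end{align}
This is clear for $n=0$. Outside $W$ it holds for all $n$, since the last term
exceeds $3$. On $W$ it passes from $n$ to $n+1$ by Part (2) of
Lem.~\ref{LemClassical}.

Take $n=N$. On the support of $h$ the function $V$ is bounded uniformly in
$\lambda$, and $N/L^{2}\to0$. Thus~(\ref{Barrier}) gives $b_{N}\to e^{-D}$
uniformly there, and Lem.~\ref{LemReduce} completes the proof.
\end{proof}

\section{A single flight}\label{SecFlight}

Throughout this section $p$ is high, all vectors belong to its fiber, and
$\psi_{s}:=e^{-\ii sH}e_{p}$.

\subsection{Reduction to two levels}

\begin{lemma}\label{LemTwo}\text{ }
\begin{enumerate}
\item The operator $H$ has a unit eigenvector $e_{p}+O(\delta(p))$. Its
eigenvalue is simple and lies at distance $\gtrsim\Lambda(p)$ from the other
eigenvalues in the fiber.
\item For all $s\geq0$, $|\psi_{s}(\tilde p)|\lesssim\delta(p)$ and
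$\psi_{s}=\psi_{s}(p)e_{p}+\psi_{s}(\tilde p)e_{\tilde p}+O(\bp^{-1}\log\bp)$.
\item $\E\big[|\psi_{s}(\tilde p)|^{2}\big]=w(p)+O(\beta\delta(p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=\frac m2+\theta$, $\tilde p=-\frac m2+\theta$ and
$\varepsilon:=\bp^{-1}\log\bp$. Let $J$ be the interval
$|E-\frac{m^{2}}4|\leq\frac{|m|}{3}$. Every other point of the fiber has the
form $q=\frac{m'}2+\theta$ with $m'-m$ even and $|m'|\neq|m|$, so that
$|m'|+|m|\leq\frac12|m'^{2}-m^{2}|$. For $E\in J$ this gives
$$|E-q^{2}|\geq\frac{|m'^{2}-m^{2}|}{4}-\frac{|m'|}{4}-\frac1{16}-\frac{|m|}{3}
\geq\frac{|m'^{2}-m^{2}|}{20},\qquad\text{and hence}\qquad
\sum_{q\neq p,\tilde p}\frac{1}{|E-q^{2}|}\lesssim\varepsilon .$$
In particular,
$a_{E}:=a\big(1-a\sum_{q\neq p,\tilde p}(E-q^{2})^{-1}\big)^{-1}$ is continuous
on $J$ and equals $a+O(\varepsilon)$.

Eliminating the coordinates $q\neq p,\tilde p$ shows that, for $E\in J$,
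equation~(\ref{Eigen}) is equivalent to
\begin{align}\label{Schur}
M(a_{E})\begin{pmatrix}\psi(p)\\ \psi(\tilde p)\end{pmatrix}
=E\begin{pmatrix}\psi(p)\\ \psi(\tilde p)\end{pmatrix},\qquad
\psi(q)=\frac{a_{E}\big(\psi(p)+\psi(\tilde p)\big)}{E-q^{2}}
\quad(q\neq p,\tilde p),
\end{align}
where
$$M(x):=\begin{pmatrix}p^{2}+x&x\\ x&\tilde p^{2}+x\end{pmatrix}
\quad\text{has eigenvalues}\quad
\zeta_{\pm}(x)=\frac{m^{2}}4+\theta^{2}+x\pm\sqrt{x^{2}+m^{2}\theta^{2}} .$$
The vectors in~(\ref{Schur}) decay as $q^{-2}$, so they belong to the form
domain. Put $\omega:=\sqrt{a^{2}+m^{2}\theta^{2}}\asymp\Lambda(p)$. Let
$u_{\pm}$ be real unit eigenvectors of $M(a)$, regarded as vectors supported on
$\{p,\tilde p\}$. They satisfy
\begin{align}\label{Mixing}
u_{\pm}(p)\,u_{\pm}(\tilde p)=\pm\frac{a}{2\omega}.
\end{align}

The values $\zeta_{\pm}(a_{E})$ lie within $\frac{|m|}4+O(1)$ of the center of
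$J$. Each of the two continuous maps $E\mapsto\zeta_{\pm}(a_{E})$ therefore has
a fixed point $E_{\pm}\in J$. By~(\ref{Schur}), $E_{\pm}$ is an eigenvalue of
$H$, and
$$E_{\pm}=\zeta_{\pm}(a)+O(\varepsilon),\qquad
\Delta:=E_{+}-E_{-}=2\omega+O(\varepsilon).$$
Consider any unit eigenvector of $H$ with eigenvalue $E\in J$. By~(\ref{Schur})
its part outside $\{p,\tilde p\}$ is $O(\varepsilon)$, and $M(a)-E$ maps the
remaining part to a vector of norm $O(\varepsilon)$. The eigenvalues of $M(a)$
are at least $2a$ apart. So, up to a phase, the eigenvector equals
$u_{\pm}+O(\varepsilon)$, with the sign for which
$E=\zeta_{\pm}(a)+O(\varepsilon)$. Orthogonal eigenvectors cannot have the same
sign. Consequently $E_{\pm}$ are simple, they are the only eigenvalues in $J$,
and they have unit eigenvectors $u_{\pm}+O(\varepsilon)$.

\smallskip
\noindent Part (1): One of $u_{\pm}$ has $|u_{\pm}(p)|^{2}\geq\frac12$.
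By~(\ref{Mixing}) it equals $e_{p}+O(\omega^{-1})$ up to sign. The distance from
$E_{\pm}$ to the complement of $J$ is $\gtrsim\bp\gtrsim\Lambda(p)$, and
$\Delta\asymp\Lambda(p)$.

\smallskip
\noindent Part (2): In the expansion $e_{p}=\sum_{\pm}u_{\pm}(p)u_{\pm}$,
replace $u_{\pm}$ by the exact eigenvectors, apply $e^{-\ii sH}$, and replace
them back. Uniformly in $s$, this yields
$$\psi_{s}=\sum_{\pm}e^{-\ii sE_{\pm}}u_{\pm}(p)\,u_{\pm}+O(\varepsilon),\qquad
|\psi_{s}(\tilde p)|=\frac a\omega\Big|\sin\frac{s\Delta}2\Big|+O(\varepsilon).$$

\smallskip
\noindent Part (3): The mean of $\sin^{2}\frac{s\Delta}{2}$ is
$\frac{\Delta^{2}}{2(\eta^{2}+\Delta^{2})}$. This is a Lipschitz function of
$\Delta\geq a$, uniformly in $\eta$. Thus
$$\E\big[|\psi_{s}(\tilde p)|^{2}\big]
=\frac{2a^{2}}{\eta^{2}+4\omega^{2}}+O(\varepsilon\delta(p)).$$
Since $m^{2}=4p^{2}(1+O(\bp^{-1}))$, the fraction equals $w(p)(1+O(\bp^{-1}))$.
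\end{proof}

\subsection{The effect of a flight on an observable}

\begin{lemma}\label{LemFlight}
Let $B$ be a periodic contraction with diagonal $b$.
\begin{enumerate}
\item $G(B)e_{p}=b(p)e_{p}+O(\delta(p))$ and
$G(B)^{*}e_{p}=\overline{b(p)}e_{p}+O(\delta(p))$.
\item If the components of $Be_{p}$ and $B^{*}e_{p}$ orthogonal to $e_{p}$ are
$O(\beta)$, then
$$\langle e_{p},G(B)e_{p}\rangle
=e^{\ii\kappa p}\big[(1-w(p))b(p)+w(p)b(\tilde p)\big]+O(\beta\delta(p)).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Abbreviate $\delta=\delta(p)$. I first compare $H_{k}$ with $H$. Conservation of
energy gives $\|P\psi_{s}\|^{2}\leq\cE(e_{p})=p^{2}+a$, while
$1-|\psi_{s}(p)|^{2}\lesssim\delta^{2}$ by Part (2) of Lem.~\ref{LemTwo}. Hence
$$\|(P-p)\psi_{s}\|^{2}\leq2\sum_{q\neq p}(q^{2}+p^{2})|\psi_{s}(q)|^{2}
\leq2a+4p^{2}\big(1-|\psi_{s}(p)|^{2}\big)\lesssim\bp^{2}\delta^{2}.$$
Let $\tau_{s}:=e^{\ii s(2kp+k^{2})}$. Since $\E[2|k|s]=|\kappa|\ll\bp^{-2}$,
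the bound~(\ref{Duhamel}) with $y=p$ gives
\begin{align}\label{Twist}
\E\big\|e^{-\ii sH_{k}}e_{p}-\overline{\tau_{s}}\,\psi_{s}\big\|
\lesssim\bp^{-1}\delta .
\end{align}
The phase satisfies
\begin{align}\label{Phase}
\E|\tau_{s}-1|\lesssim\bp^{-1},\qquad
\E[\tau_{s}]=\Big(1-\ii\kappa p-\frac{\ii\kappa k}{2}\Big)^{-1}
=e^{\ii\kappa p}+O(\bp^{-2}).
\end{align}

\smallskip
\noindent Part (1): By~(\ref{Twist}) and~(\ref{Phase}), exchanging
$e^{-\ii sH_{k}}e_{p}$ and $e^{-\ii sH}e_{p}$ costs $O(\delta)$ in mean.
Therefore
$$G(B)e_{p}=\E\big[e^{\ii sH_{k}}Be^{-\ii sH_{k}}\big]e_{p}+O(\delta),\qquad
G(B)^{*}e_{p}=\E\big[e^{\ii sH}B^{*}e^{-\ii sH}\big]e_{p}+O(\delta).$$
Let $(H',A)$ stand for $(H_{k},B)$ or $(H,B^{*})$. By Part (1) of
Lem.~\ref{LemTwo}, $H'$ has a unit eigenvector $\psi=e_{p}+O(\delta)$ whose
eigenvalue $E$ is simple and isolated by a distance $\gtrsim\Lambda(p)$. For
$H'=H_{k}$, apply that lemma at $p+k$ and use $\Lambda(p+k)\asymp\Lambda(p)$.
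By the spectral theorem,
$$\E\big[e^{\ii sH'}Ae^{-\ii sH'}\big]\psi=\frac{\eta}{\eta-\ii(H'-E)}A\psi
=\langle\psi,A\psi\rangle\psi+O\big(\eta/\Lambda(p)\big).$$
Since $\eta\leq\cR$, replacing $\psi$ by $e_{p}$ proves the claim.

\smallskip
\noindent Part (2): By~(\ref{Twist}),
$\langle e_{p},G(B)e_{p}\rangle
=\E[\tau_{s}\langle\psi_{s},B\psi_{s}\rangle]+O(\beta\delta)$.
Write $\psi_{s}=\psi_{s}(p)e_{p}+\psi_{s}^{\perp}$. By Part (2) of
Lem.~\ref{LemTwo}, the vector $\psi_{s}^{\perp}$ has norm $O(\delta)$ and equals
$\psi_{s}(\tilde p)e_{\tilde p}+O(\beta)$. The hypothesis on $B$ makes the cross
terms $\langle e_{p},B\psi_{s}^{\perp}\rangle$ and
$\langle\psi_{s}^{\perp},Be_{p}\rangle$ of order $\beta\delta$. Moreover,
$$\langle\psi_{s}^{\perp},B\psi_{s}^{\perp}\rangle
=|\psi_{s}(\tilde p)|^{2}b(\tilde p)+O(\beta\delta),\qquad
|\psi_{s}(p)|^{2}=1-|\psi_{s}(\tilde p)|^{2}+O(\beta\delta).$$
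Thus
$$\langle\psi_{s},B\psi_{s}\rangle
=b(p)+|\psi_{s}(\tilde p)|^{2}\big(b(\tilde p)-b(p)\big)+O(\beta\delta).$$
Multiply by $\tau_{s}$ and average. In the first term use the formula for
$\E[\tau_{s}]$. In the second, $\tau_{s}$ can be replaced by $e^{\ii\kappa p}$
at a cost $O(\beta\delta)$, because $|\psi_{s}(\tilde p)|^{2}\lesssim\delta$ and
$\E|\tau_{s}-e^{\ii\kappa p}|\lesssim\bp^{-1}$. Part (3) of Lem.~\ref{LemTwo}
then gives the result.
\end{proof}

\section{From the quantum dynamics to the classical chain}\label{SecMarkov}

For a function $g$ of period $\frac12$, let $\langle g\rangle$ be its mean over
a period. Assumption (2) of List~\ref{Rates} gives
$\|Kg\|_{\infty}\lesssim\langle|g|\rangle$. Together with Chebyshev's
inequality, this yields
\begin{align}\label{Smear}
K\delta\lesssim\langle\delta\rangle\lesssim\beta,\qquad
K\Lambda^{-4}\leq K\Lambda^{-2}\lesssim\bp^{-1},\qquad
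\mathbb P\big[|v|>\tfrac12|p|\big]\lesssim\bp^{-2}\quad\text{for high }p .
\end{align}

\subsection{Proof of Lemma~\ref{LemMarkov}}

\begin{proof}
Let $p$ be high and $z=p+v$. Then $z$ is high whenever $|v|\leq\frac12|p|$. By
the definition of $B_{n+1}$,
\begin{align}\label{OneStep}
B_{n+1}e_{p}=\E\big[S_{v}^{*}G(B_{n})e_{z}\big].
\end{align}
Part (1) of Lem.~\ref{LemFlight} and~(\ref{Smear}) show that the component
of~(\ref{OneStep}) orthogonal to $e_{p}$ is $O(\beta)$. The same holds for
$B_{n+1}^{*}e_{p}$. The constant does not depend on $n$, since only
$\|B_{n}\|\leq1$ was used. As $B_{0}=I$, every $B_{n}$ satisfies the hypothesis
of Part (2) of Lem.~\ref{LemFlight} at all high momenta.

Now take the inner product of~(\ref{OneStep}) with $e_{p}$ and apply that part
at $z$:
$$b_{n+1}(p)=\E\Big[e^{\ii\kappa z}\big((1-w(z))b_{n}(z)+w(z)b_{n}(\tilde z)\big)\Big]
+O\big(\beta\,K\delta(p)+\bp^{-2}\big).$$
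The error is $O(\beta^{2})$. Replacing $e^{\ii\kappa z}$ by $e^{\ii\kappa p}$
adds at most $|\kappa|\,\E|v|\lesssim\bp^{-2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemReduce}}

\begin{proof}
Put $F(t):=\langle h_{t},S_{k}h_{t}\rangle$, so that the trace in the lemma is
$\E[F(t_{*})]$. The first step is to replace $t_{*}$ by $t_{N+1}$. Kicks commute
with $S_{k}$ and leave $F$ unchanged. Between kicks, the identity
$e^{-\ii sH}S_{k}=S_{k}e^{-\ii sH_{k}}$ and~(\ref{Duhamel}) with $y=0$ show that
$F$ is Lipschitz with constant $2|k|\cE(h_{t})^{\frac12}+k^{2}$.

The energy $\cE(h_{t})$ is constant during flights, and
$$\cE(S_{v}\psi)=\cE(\psi)+2v\langle\psi,P\psi\rangle+v^{2}.$$
The kicks are centered. So, conditionally on the kick times, the mean energy
after $n$ kicks is $\cE(h)+n\sigma/\cR\lesssim\bp^{2}+n$. Let $N_{*}$ be the
number of kicks up to $t_{*}$. At any time between $t_{*}$ and $t_{N+1}$, at
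most $N+1+N_{*}$ kicks have occurred. Also $\E[N_{*}]\leq N+1$ and
$\E[(t_{N+1}-t_{*})^{2}]\leq(N+2)\eta^{-2}$. Conditioning on the kick times and
applying the Cauchy--Schwarz inequality gives
$$\E\big|F(t_{*})-F(t_{N+1})\big|
\lesssim|k|\,\E\Big[|t_{N+1}-t_{*}|\,(\bp^{2}+N+N_{*})^{\frac12}\Big]
\lesssim|\kappa|\sqrt N\,\bp\lesssim\bp^{-\frac12}.$$

Since $\|S_{k}^{*}h-h\|=\|S_{k}^{*}h_{0}-h_{0}\|\to0$, equation~(\ref{AtKick})
now shows that the trace equals $\langle h,G(B_{N})h\rangle+o(1)$. The function
$h(p)=h_{0}(p-\bp)$ is bounded and supported in an interval of fixed length
around $\bp$. In each fiber it is therefore a combination of boundedly many
$e_{p}$, with $p$ high and with bounded coefficients. Apply Part (1) of
Lem.~\ref{LemFlight} to each of them and integrate over the fibers:
$$\langle h,G(B_{N})h\rangle=\int_{\R}dp\,|h(p)|^{2}b_{N}(p)
+O\Big(\int_{\R}dp\,|h(p)|\,\delta(p)\Big).$$
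The error is $O(\langle\delta\rangle)=O(\beta)$.
\end{proof}

\section{A corrector for the classical chain}\label{SecClassical}

\subsection{Construction of the corrector}

A reflection changes $p|p|$ by about $-2p|p|$ and has average probability about
$c/|p|$. This suggests that $(Q-1)(p|p|)\approx-2cp$. The approximation becomes
valid pointwise after a periodic correction.

\begin{lemma}\label{LemCorrector}
There is a real function $\chi$ with $\|\chi\|_{\infty}\lesssim\bp^{2}$ such
that, for $p\in W$,
$$\chi(p)=p|p|+O(\bp),\qquad Q\chi(p)=\chi(p)-2cp+O(\bp^{\frac12}).$$
\end{lemma}

\begin{proof}
For a high momentum $y$, define a function of $q$ with period $\frac12$ by
$$Y_{y}(q):=\frac{4a^{2}y|y|}{\Gamma^{2}+16y^{2}\theta(q)^{2}},
\qquad\text{so that}\qquad Y_{y}(y)=2w(y)\,y|y| .$$
Direct calculation gives
\begin{align}\label{Ybounds}
|Y_{y}|\lesssim\bp^{2}\Lambda^{-2},\qquad
|\partial_{y}Y_{y}|\lesssim\bp\Lambda^{-2},\qquad
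\langle Y_{y}\rangle=\frac{4a^{2}y}{\Gamma}\arctan\frac{|y|}{\Gamma}=2cy+O(1).
\end{align}

On the circle $\R/\frac12\Z$, the operator $K$ maps $L^{1}$ boundedly into
$L^{\infty}$. On the mean-zero subspace of $L^{2}$ its norm is
$\sup_{n\in\Z\setminus\{0\}}|\E[e^{4\pi\ii nv}]|$. This is less than one,
because $v$ has a density and by the Riemann--Lebesgue lemma. Applying the first
bound to the two outer factors of $K^{n}$ and the second to the others shows
that $\sum_{n\geq1}K^{n}$ is bounded from mean-zero $L^{1}$ into $L^{\infty}$.
By~(\ref{Ybounds}), the periodic functions
$g_{y}:=\sum_{n\geq1}K^{n}(Y_{y}-\langle Y_{y}\rangle)$ satisfy
\begin{align}\label{Poisson}
K(g_{y}+Y_{y})=g_{y}+\langle Y_{y}\rangle,\qquad
\|g_{y}\|_{\infty}\lesssim\bp,\qquad
\|g_{y}-g_{y'}\|_{\infty}\lesssim|y-y'|,
\end{align}
the last for high $y,y'$ of the same sign. Set $\chi(p):=p|p|-g_{p}(p)$ for
$\frac14\bp\leq|p|\leq4\bp$, and $\chi(p):=0$ elsewhere. Only the formula for
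$Q\chi$ remains to be proved.

Let $p\in W$ and $z=p+v$. If $|v|\leq\frac14\bp$, then $z$ has the sign of $p$,
and both $|z|$ and $|\tilde z|$ lie in $[\frac14\bp,4\bp]$. Since
$\tilde z=-z+O(1)$, we have $\chi(\tilde z)-\chi(z)=-2z|z|+O(\bp)$.
By~(\ref{Ybounds}) and~(\ref{Poisson}),
\begin{align*}
\chi(z)&=p|p|+2|p|v-g_{p}(z)+O(1+v^{2}),\\
w(z)\big(\chi(\tilde z)-\chi(z)\big)&=-Y_{z}(z)+O\big(\bp\Lambda(z)^{-2}\big)
=-Y_{p}(z)+O\big(\bp(1+|v|)\Lambda(z)^{-2}\big).
\end{align*}
If $|v|>\frac14\bp$, each of $\chi(z)$, $\chi(\tilde z)$, $p|p|$, $|p|v$,
$g_{p}(z)$ and $Y_{p}(z)$ is $O(v^{2})$. Hence, for all $v$,
$$(1-w(z))\chi(z)+w(z)\chi(\tilde z)=p|p|+2|p|v-(g_{p}+Y_{p})(z)
+O\big(1+v^{2}+\bp(1+|v|)\Lambda(z)^{-2}\big).$$
By the Cauchy--Schwarz inequality and~(\ref{Smear}),
$\E[(1+|v|)\Lambda(z)^{-2}]\lesssim\bp^{-\frac12}$. Averaging over $v$ and
using~(\ref{Poisson}) gives
$$Q\chi(p)=p|p|-g_{p}(p)-\langle Y_{p}\rangle+O(\bp^{\frac12}),$$
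and~(\ref{Ybounds}) completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{LemClassical}}

\begin{proof}
Part (1): Take $f:=1+\frac{\ii\kappa}{2c}\chi$. By~(\ref{Scales}),
$\|f-1\|_{\infty}\lesssim|\kappa|\bp^{2}\to0$. For $p\in W$,
Lem.~\ref{LemCorrector} gives
\begin{align*}
e^{\ii\kappa p}\,Qf(p)
&=\big(1+\ii\kappa p+O(\kappa^{2}\bp^{2})\big)
\big(f(p)-\ii\kappa p+O(|\kappa|\bp^{\frac12})\big)\\
&=f(p)-\frac{\kappa^{2}p\,\chi(p)}{2c}
+O\big(\kappa^{2}\bp^{2}+|\kappa|\bp^{\frac12}\big).
\end{align*}
The error is $o(N^{-1})$, since $N\kappa^{2}\bp^{2}\lesssim\bp^{-1}$ and
$N|\kappa|\bp^{\frac12}\lesssim\sqrt N/\bp$. Uniformly on $W$,
$p\chi(p)=\bp^{3}(1+o(1))$. By~(\ref{DefD}) and $f=1+o(1)$, the subtracted term
is therefore $\frac DNf(p)+o(N^{-1})$.

\smallskip
\noindent Part (2): Let $p\in W$ and $z=p+v$. Since $V(z)=\min_{\pm}(z\pm\bp)^{2}$
and $v$ is centered, $\E[V(z)]\leq V(p)+\sigma/\cR$. A reflection changes $|z|$
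by at most $\frac12$, so
$$V(\tilde z)-V(z)\leq V(z)^{\frac12}+\tfrac14\leq L+|v|+\tfrac14 .$$
By~(\ref{Smear}), $\E[w(z)]\lesssim\bp^{-1}$. Thus
$$QV(p)\leq V(p)+\frac{\sigma}{\cR}+L\,\E[w(z)]+\E|v|+\frac14\leq V(p)+C .
\qedhere$$
\end{proof}

\begin{thebibliography}{9}

\bibitem{Solve} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden:
\emph{Solvable Models in Quantum Mechanics}, Springer (1988).

\bibitem{Dispersion} J.~T.~Clark: \emph{Suppressed dispersion for a randomly
kicked quantum particle in a Dirac comb}, arXiv:1008.4502 (2010).

\bibitem{Ballistic} J.~T.~Clark: \emph{A ballistic motion disrupted by quantum
reflections}, arXiv:1205.1205 (2012).

\bibitem{CDM} J.~Clark, W.~De~Roeck, C.~Maes: \emph{Diffusive behavior from a
quantum master equation}, arXiv:0812.2858 (2008).

\bibitem{Feshbach} H.~Feshbach: \emph{Unified theory of nuclear reactions},
Ann.\ Phys.\ \textbf{5}, 357--390 (1958).

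\bibitem{KS} Y.~Kang, J.~Schenker: \emph{Diffusion of wave packets in a Markov
random potential}, arXiv:0808.2784 (2008).

\bibitem{PSV} G.~C.~Papanicolaou, D.~W.~Stroock, S.~R.~S.~Varadhan:
\emph{Martingale approach to some limit theorems}, in Papers from the Duke
Turbulence Conference, Duke Univ.\ Math.\ Ser.\ III (1977).

\end{thebibliography}

\end{document}
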